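# Absolute Koszulity and coherence of the Koszul dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gélinas showed that an absolutely Koszul Gorenstein algebra has a coherent Koszul dual and satisfies the Bernstein–Gel'fand–Gel'fand correspondence. He proved that coherence of the dual conversely implies absolute Koszulity when the algebra is Artinian. We prove this converse in every dimension, and without the Gorenstein hypothesis, for coherent Koszul algebras with an admissible dualising complex. These include the commutative, the connected Noetherian PI and the Artin–Schelter Gorenstein ones. The main step shows that every module of type $\mathrm{FP}_\infty$ over the Koszul dual has finite regularity. We also extend his t-structure criterion to all coherent Koszul algebras. As an application, a Koszul local ring is absolutely Koszul if and only if its Yoneda algebra is coherent, if and only if its associated graded ring is absolutely Koszul.

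## 1. Introduction

This paper studies the finiteness conditions behind the Bernstein–Gel'fand–Gel'fand (BGG) correspondence. Let $A=\Bbbk\oplus A_1\oplus\cdots$ be a Koszul algebra and let $E=\operatorname{Ext}^*_A(\Bbbk,\Bbbk)^{op}$. If $A$ is coherent, its graded singularity category
$$
\mathrm D^{\mathbb Z}_{sg}(A)=\mathrm D^b(\operatorname{grmod}A)/\mathrm D^{\mathsf{perf}}(A)
$$
carries a pair of full subcategories $t^{\mathsf{lin}}=(\mathrm D^{\le0}_{sg},\mathrm D^{\ge0}_{sg})$, defined by
$$
\begin{aligned}
\mathrm D^{\le 0}_{sg}&=\{X\mid \beta_{i,j}(X)=0\text{ for all }j>i\text{ when }i\gg0\},\\
\mathrm D^{\ge 0}_{sg}&=\{X\mid \beta_{i,j}(X)=0\text{ for all }j<i\text{ when }i\gg0\}.
\end{aligned}
$$
Their intersection is denoted $\mathcal H^{\mathsf{lin}}(A)$. One calls $A$ *absolutely Koszul* if every finitely presented module has finite linearity defect in the sense of Herzog–Iyengar [HI].

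Gélinas [G, Theorems A–C] proved the following for a two-sided coherent Koszul Gorenstein algebra $A$, with a homogeneity assumption on the simple modules in ii.

i. The pair $t^{\mathsf{lin}}$ is a bounded t-structure if and only if $A$ is absolutely Koszul.

ii. In that case $E$ is coherent and $\mathrm D^{\mathbb Z}_{sg}(A)^{op}\cong\mathrm D^b(\operatorname{qgr}E)$.

iii. If $A$ is **Artinian** and $E$ is coherent, then $A$ is absolutely Koszul.

Our main aim is to remove the Artinian hypothesis from iii. That hypothesis makes $\operatorname{gldim}E$ finite, so that finitely presented modules over a coherent $E$ have finite resolutions. Otherwise these resolutions may be infinite, and coherence alone gives no evident bound on their regularity.

Related results meet the same obstacle. Bouhada [B] proved iii for finite dimensional Koszul algebras, Gorenstein or not, extending work of Martínez-Villa–Zacharia [MZ]. For commutative $A$, Yanagawa [Y, Theorems A and B] proved that absolute Koszulity is equivalent to finite regularity of all finitely presented $E$-modules. He deduced from it coherence of $E$ and a duality of bounded derived categories. Mori [M] and Ueyama [U, Theorem 1.2] obtain BGG correspondences by assuming that *both* $A$ and $E$ are Noetherian and, respectively, have balanced dualising complexes or are Artin–Schelter Gorenstein.

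### Overview

We first show that i and ii hold for every coherent Koszul algebra.

**Theorem A.** *Let $A$ be a coherent Koszul algebra. The following are equivalent:*

*i) $A$ is absolutely Koszul.*

*ii) $t^{\mathsf{lin}}$ is a bounded t-structure on $\mathrm D^{\mathbb Z}_{sg}(A)$.*

*iii) $E$ is coherent, and Koszul duality restricts to $\mathrm D^b(\operatorname{grmod}A)^{op}\cong\mathrm D^b(\operatorname{grmod}E)$.*

*iv) $E$ is coherent and absolutely Koszul.*

*In this case there is an equivalence $\mathrm D^{\mathbb Z}_{sg}(A)^{op}\cong\mathrm D^b(\operatorname{qgr}E)$ taking $t^{\mathsf{lin}}$ to the standard t-structure. In particular $\mathcal H^{\mathsf{lin}}(A)^{op}\cong\operatorname{qgr}E$ and $\mathrm D^b(\mathcal H^{\mathsf{lin}}(A))\cong\mathrm D^{\mathbb Z}_{sg}(A)$.*

This part is largely formal, and the equivalence of i) and iii) follows Yanagawa's method. The substance lies in the next theorem.

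A complex is *pseudo-coherent* if all terms of its minimal resolution are finitely generated. We write $\mathrm D^b_{pc}$ for the bounded pseudo-coherent complexes. A dualising complex $\omega$ is *admissible* if $\operatorname{RHom}_{A^{op}}(\Bbbk,\omega)$ has finite regularity. Balanced dualising complexes are admissible, and so is $\omega=A$ when $A$ is Artin–Schelter Gorenstein.

**Theorem B.** *Let $A$ be a Koszul algebra such that $A$ or $E$ has an admissible dualising complex. Then Koszul duality restricts to an equivalence*
$$
\mathrm D^b_{pc}(A)^{op}\cong \mathrm D^b_{pc}(E),
$$
*and every object of either category has finite regularity.*

Neither coherence nor absolute Koszulity is assumed here. Together, the two theorems give our main result.

**Theorem C.** *Let $A$ be a coherent Koszul algebra such that $A$ or $E$ has an admissible dualising complex. The following are equivalent:*

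*i) $A$ is absolutely Koszul.*

*ii) $E$ is coherent.*

*iii) $\operatorname{Ext}^*_A(M,\Bbbk)$ is finitely generated over $E$ for every finite dimensional module $M=M_0\oplus M_1$.*

*Whether or not these hold, a finitely presented module $M$ has finite linearity defect if and only if $\operatorname{Ext}^*_A(M,\Bbbk)$ is of type $\mathrm{FP}_\infty$ over $E$.*

For a balanced dualising complex, $\mathrm{FP}_\infty$ may be replaced by $\mathrm{FP}_s$, where $s$ is the Castelnuovo–Mumford regularity of $A$ (Corollary 4.7). The results also reach ungraded rings.

**Theorem D.** *Let $(R,\mathfrak m,k)$ be a commutative Noetherian local ring such that $\operatorname{gr}_{\mathfrak m}R$ is Koszul. The following are equivalent:*

*i) Every finitely generated $R$-module has finite linearity defect.*

*ii) $\operatorname{Ext}^*_R(k,k)^{op}$ is coherent.*

*iii) $\operatorname{gr}_{\mathfrak m}R$ is absolutely Koszul.*

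In Section 7 we show that Theorem B fails for general Koszul algebras. We do not decide whether the equivalence of i) and ii) in Theorem C needs its hypothesis.

### Preliminaries

Fix a field $k$ and a finite dimensional semisimple $k$-algebra $\Bbbk$. Throughout, $A$ is a locally finite Koszul algebra with $A_0=\Bbbk$. Modules are graded right modules unless stated otherwise, and coherent means graded right coherent. For coherent $A$, we write $\operatorname{grmod}A$ for the finitely presented modules and $\operatorname{qgr}A$ for their quotient by the finite length modules. *Gorenstein* means that $A$ has finite injective dimension on both sides. The graded $k$-dual is denoted $D$.

Complexes are indexed homologically, so that
$$
\mathrm H_i(\operatorname{RHom}(X,Y))_j=\operatorname{Hom}_{\mathrm D}(X(-j)[i],Y).
$$
As in a Betti table, we place $\mathrm H_i(X)_{i+r}$ in *column* $i$ and *row* $r$. We say that $X$ is *supported* in a region if these spaces vanish outside it.

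## 2. Background: Koszul duality and Betti tables

Let $\mathcal C(A)$ be the full subcategory of the derived category of graded modules consisting of the complexes $X$ such that:

- every $\mathrm H_i(X)_j$ is finite dimensional;
- $X$ is supported in columns $\ge -c$ and rows $\ge-c$, for some $c$.

Such an $X$ has a minimal projective resolution $F$, with $F_i=0$ for $i\ll0$. Put
$$
\beta_{i,j}(X)=\dim_k\operatorname{Tor}^A_i(X,\Bbbk)_j,\qquad
\operatorname{reg}X=\sup\{j-i\mid\beta_{i,j}(X)\ne0\}.
$$
Finite regularity implies pseudo-coherence. A module in $\mathcal C(A)$ is of type $\mathrm{FP}_n$ if $F_0,\dots,F_n$ are finitely generated. If $A$ is coherent, then $\mathrm D^b_{pc}(A)=\mathrm D^b(\operatorname{grmod}A)$.

We use Koszul duality in the following form. It is [BGS, Theorems 2.12.1 and 2.12.5] composed with $D$; see also [M], [Y, §2] and [U, §3].

**Theorem 2.1.** *The algebra $E$ is Koszul. There is a contravariant triangulated equivalence $G:\mathcal C(A)\to\mathcal C(E)$ with*
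$$
G(\Bbbk)\cong E,\qquad G(A)\cong E_0,\qquad G(X(-j)[i])\cong (GX)(-j)[j-i].
$$

Applying $G$ to morphisms $X\to\Bbbk(-j)[i]$ and $A(-j)[i]\to X$ gives
$$
\beta_{i,j}(X)=\dim \mathrm H_{j-i}(GX)_j,\qquad \dim\mathrm H_i(X)_j=\beta_{j-i,j}(GX).\tag{1}
$$
The first of these comes from an isomorphism of $E$-modules
$$
\operatorname{Ext}^*_A(X,\Bbbk)\cong\bigoplus_r\mathrm H_r(GX)(r),\tag{2}
$$
where the left side is graded by cohomological degree.

Let $F_i^{\le r}\subseteq F_i$ be generated by the elements of degree at most $i+r$. By minimality, $F^{\le r}$ is a subcomplex. The quotient $F^{(r)}=F^{\le r}/F^{\le r-1}$ is the $r$-th *linear strand*. The *linear part* and the *linearity defect* are
$$
\operatorname{lin}F=\bigoplus_rF^{(r)},\qquad \operatorname{ld}X=\sup\{i\mid \mathrm H_i(\operatorname{lin}F)\ne0\}.
$$

The following dictionary goes back to Eisenbud–Fløystad–Schreyer [EFS] and Mori [M]; see [Y, §3].

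**Lemma 2.2.** *Let $X\in\mathcal C(A)$.*

*a) $\operatorname{reg}X=\sup\{r\mid\mathrm H_r(GX)\ne0\}$ and $\operatorname{reg}GX=\sup\{i\mid \mathrm H_i(X)\ne0\}$.*

*b) $GX$ is pseudo-coherent if and only if each row of the homology of $X$ is finite dimensional.*

*c) $G(F^{(r)})\cong \mathrm H_r(GX)[r]$. If $X$ is pseudo-coherent, then $\operatorname{ld}X=\operatorname{reg}_E\operatorname{Ext}^*_A(X,\Bbbk)$.*

*Proof.* Parts a) and b) follow from (1). For c), consider the triangle
$$
G(F/F^{\le r})\to GX\to G(F^{\le r}).
$$
By (1), its first term has homology in degrees $>r$ and its last term in degrees $\le r$. Hence it is the truncation triangle. The same argument for $F^{\le r-1}\subseteq F^{\le r}$ identifies $G(F^{(r)})$.

By a), the top homological degree of $\mathrm H(F^{(r)})$ is $\operatorname{reg}(\mathrm H_r(GX)[r])=\operatorname{reg}(\mathrm H_r(GX)(r))$. Now use (2). ∎

Theorem 2.1 is symmetric, so we may exchange $(A,G)$ and $(E,G^{-1})$ in all arguments based on it.

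## 3. Linearity defect and Theorem A

In this section $A$ is coherent.

*Proof of Theorem A.*

**The implication i) ⟹ iii).** Let $X\in\mathrm D^b(\operatorname{grmod}A)$. A tail of its minimal resolution resolves a finitely presented module, so $\operatorname{ld}X<\infty$. By Lemma 2.2c), the module (2) has finite regularity and is therefore finitely presented. Thus $GX$ is bounded, and its homology modules have finite regularity.

Let $\varphi:P_1\to P_0$ be a map of finitely generated projective $E$-modules. Its cone is $GX$ for some $X$ in the thick subcategory generated by the $\Bbbk(j)$. By the previous paragraph, $\ker\varphi$ and $\operatorname{coker}\varphi$ have finite regularity. It follows that $E$ is coherent, and that every $Y\in\mathrm D^b(\operatorname{grmod}E)$ has finite regularity. By Lemma 2.2a), $G^{-1}Y$ is bounded and of finite regularity, so it lies in $\mathrm D^b(\operatorname{grmod}A)$.

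**The implication iii) ⟹ i).** Let $M\in\operatorname{grmod}A$. Only finitely many $\mathrm H_r(GM)$ are nonzero, and each is finitely presented. Hence only finitely many strands $F^{(r)}\cong G^{-1}(\mathrm H_r(GM)[r])$ are nonzero, and each has bounded homology.

Since iii) is symmetric in $A$ and $E$, it is also equivalent to iv).

**The implication iii) ⟹ ii).** The functor $G$ takes the perfect complexes onto the thick subcategory generated by the $E_0(j)$, which consists of the complexes with finite length total homology. The quotient of $\mathrm D^b(\operatorname{grmod}E)$ by this subcategory is $\mathrm D^b(\operatorname{qgr}E)$ by [Mi, Theorem 3.2]. We obtain
$$
\mathrm D^{\mathbb Z}_{sg}(A)^{op}\cong\mathrm D^b(\operatorname{qgr}E).
$$
By (1), $X$ lies in $\mathrm D_{sg}^{\le0}$ exactly when $\mathrm H_r(GX)$ has finite length for all $r>0$. It lies in $\mathrm D_{sg}^{\ge0}$ exactly when this holds for all $r<0$. So $t^{\mathsf{lin}}$ corresponds to the standard t-structure. This also proves the last assertions of the theorem.

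**The implication ii) ⟹ i).** Perfect complexes have only finitely many nonzero Ext groups into $\Bbbk$. Hence a triangle in $\mathrm D^{\mathbb Z}_{sg}(A)$ induces an $E$-linear long exact sequence of the groups $\operatorname{Ext}^i_A(-,\Bbbk)$ for $i\gg0$. Its connecting maps preserve the internal degree and raise $i$ by one, so they lower the row of the Betti table by one.

For a truncation triangle $\tau^{\le n}X\to X\to\tau^{>n}X$ and $i\gg0$, the connecting maps go from rows $\le n$ to rows $>n$. They therefore vanish. The resulting short exact sequences split over $E$, because (2) decomposes Ext by rows.

Let $M\in\operatorname{grmod}A$, and put $X_n=\mathcal H^n(M)[-n]$, where $\mathcal H^n$ denotes cohomology for $t^{\mathsf{lin}}$. As the t-structure is bounded, for $m\gg0$ we get a finite decomposition
$$
\operatorname{Ext}_A^{\ge m}(M,\Bbbk)\cong\bigoplus_n\operatorname{Ext}_A^{\ge m}(X_n,\Bbbk).
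$$
The minimal resolution of $X_n$ is eventually exact and eventually lies in row $n$, so $\operatorname{ld}X_n<\infty$. Finite length $E$-modules have finite regularity, so truncating a module does not affect finiteness of its regularity. Lemma 2.2c) now gives $\operatorname{ld}M<\infty$. ∎

## 4. Dualising complexes and Theorem B

### Standing hypotheses

No chain condition is imposed in this section. We use a variant of Yekutieli's definition [Ye].

**Definition 4.1.** A *dualising complex* is a bounded complex $\omega$ of graded $k$-central $A$-bimodules such that:

- its homology modules are locally finite and zero in sufficiently negative degrees;
- it has finite injective dimension on both sides;
- the natural maps $A\to\operatorname{RHom}_A(\omega,\omega)$ and $A\to\operatorname{RHom}_{A^{op}}(\omega,\omega)$ are isomorphisms.

For a complex $X$ of left or right modules, put $X^\dagger=\operatorname{RHom}(X,\omega)$. We call $\omega$ *admissible* if the complex of right modules $K=({}_A\Bbbk)^\dagger$ has finite regularity.

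The complex $K$ lies in $\mathcal C(A)$ by Lemma 4.4 below.

**Example 4.2.** The following Koszul algebras have admissible dualising complexes.

a) Connected Noetherian algebras with a balanced dualising complex, for which $K\cong k$ [Ye]. By [VdB] and [AZ], these include the commutative algebras, the connected Noetherian PI algebras, and the graded quotients of connected Noetherian Artin–Schelter Gorenstein algebras.

b) Gorenstein algebras with $\operatorname{Ext}^*_{A^{op}}(\Bbbk,A)$ finite dimensional, taking $\omega=A$. This covers all Artin–Schelter Gorenstein algebras, Noetherian or not.

c) Finite dimensional algebras, taking $\omega=DA$. Here $K\cong\Bbbk$.

d) Algebras of finite global dimension, taking $\omega=A$. Here $K$ is perfect.

### Basic properties

We will dualise unbounded complexes, so it matters that $Y$ is arbitrary in the next lemma. The lemma applies equally to left modules, since $A^{op}$ is Koszul.

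**Lemma 4.3.** *Let $Y$ be any complex of graded modules.*

*a) Let $X\in\mathcal C(A)$. If $\mathrm H_{i+i'}(Y)_{j+j'}=0$ whenever $\beta_{i',j'}(X)\ne0$, then $\mathrm H_i(\operatorname{RHom}(X,Y))_j=0$.*

*b) If $Y$ is supported in rows $\ge-c$, then $\operatorname{RHom}(Y,\Bbbk)$ is supported in rows $\le c$.*

*c) Let $U\in\mathcal C(A)$ be supported in columns $\le d$. If $\operatorname{RHom}(Y,\Bbbk)$ is supported in columns $\le n$, then $\operatorname{RHom}(Y,U)$ is supported in columns $\le n+d$.*

*Proof.* a) Let $F$ be the minimal resolution of $X$. Given a chain map $F(-j)[i]\to Y$, construct a nullhomotopy by induction, starting from the lowest term of $F$. On the generators of $F_{i'}$ of degree $j'$, the obstruction is a $\Bbbk$-linear map to $\mathrm H_{i+i'}(Y)_{j+j'}=0$.

For the other parts we use $\Bbbk\cong D\Bbbk$ and the isomorphism $\operatorname{RHom}(Y,DW)\cong D(Y\otimes^{\mathbb L}_AW)$ for a left module $W$. The functor $D$ changes the signs of both rows and columns.

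b) Let $P$ be the linear resolution of ${}_A\Bbbk$. The complex $Y\otimes_AP$ is the union of its subcomplexes $Y\otimes_AP_{\le m}$. Their successive quotients are summands of sums of copies of $Y(-m)[m]$, which is supported in rows $\ge-c$. Homology commutes with this union, so $Y\otimes^{\mathbb L}_A\Bbbk$ is supported in rows $\ge-c$.

c) The complex $U$ is a finite iterated extension of complexes $H[i]$, where $i\le d$ and $H=\mathrm H_i(U)$. Write $H=DW$ with $W=DH$. Then $W$ is the union of its finite length submodules $W_{\ge-m}$.

By hypothesis, $Y\otimes^{\mathbb L}_A\Bbbk$ is supported in columns $\ge-n$. Taking summands, twists, extensions and a direct limit gives the same bound for $Y\otimes^{\mathbb L}_AW$. So $\operatorname{RHom}(Y,H[i])$ is supported in columns $\le n+i$. ∎

**Lemma 4.4.** *Let $\omega$ be a dualising complex.*

*a) $\operatorname{RHom}_A(X,Y^\dagger)\cong\operatorname{RHom}_{A^{op}}(Y,X^\dagger)$ for all complexes $X$ of right modules and $Y$ of left modules.*

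*b) If $X\in\mathcal C(A)$ is pseudo-coherent, then $X\cong X^{\dagger\dagger}$.*

*c) If $X\in\mathrm D^b_{pc}(A)$, then $X^\dagger$ is a bounded object of $\mathcal C(A^{op})$.*

*d) The complexes $K$ and $K'=(\Bbbk_A)^\dagger$ have the same Betti numbers.*

*Parts b) and c) also hold with the sides exchanged.*

*Proof.* Injective bimodules are injective on each side. Truncating an injective bimodule resolution far enough, we may therefore represent $\omega$ by a bounded complex $I$ of bimodules which are injective on each side.

a) Take $X$ and $Y$ K-projective. Both sides are then the complex of bimodule maps $Y\otimes_kX\to I$.

b) The minimal resolution $F$ has finitely generated terms and $I$ is bounded. Hence evaluation is an isomorphism of complexes
$$
F\otimes_A\operatorname{Hom}_{A^{op}}(I,I)\cong\operatorname{Hom}_{A^{op}}(\operatorname{Hom}_A(F,I),I).
$$
The left side is quasi-isomorphic to $F$, since $F$ is K-flat.

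c) Boundedness follows from finite injective dimension. Only finitely many $F_m$ contribute to a given homology module of $\operatorname{Hom}_A(F,I)$, and each $\operatorname{Hom}_A(F_m,I)$ is a summand of a finite sum of twists of $\omega$. So each homology module is locally finite and zero in sufficiently negative degrees.

d) By a) and b),
$$
\operatorname{RHom}_A(K,\Bbbk)\cong\operatorname{RHom}_A(K,K'^\dagger)\cong\operatorname{RHom}_{A^{op}}(K',K^\dagger)\cong\operatorname{RHom}_{A^{op}}(K',\Bbbk).\qquad∎
$$

### The two finiteness statements

Fix an admissible $\omega$ and put $\rho=\operatorname{reg}K=\operatorname{reg}K'$. Choose integers $s,d,e$ such that $\omega$ is supported in rows $\ge-s$ and columns $\le d$, and $K$ is supported in columns $\ge-e$. The Betti table of $K$ then lies in columns $\ge -e$ and rows $\le\rho$.

The first statement is due to Avramov–Eisenbud [AE] for commutative algebras, and to Jørgensen [J] in the setting of Example 4.2a).

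**Proposition 4.5.** *Every $X\in\mathrm D^b_{pc}(A)$ has finite regularity.*

*Proof.* By Lemma 4.4, $X^\dagger$ is supported in rows $\ge-c$ for some $c$, and
$$
\operatorname{RHom}_A(X,\Bbbk)\cong\operatorname{RHom}_{A^{op}}(K',X^\dagger).
$$
By Lemma 4.3a), this complex is supported in rows $\ge-c-\rho$. Thus $\operatorname{reg}X\le c+\rho$. ∎

The second statement is the main step of the paper. It says that, for a complex of finite regularity, boundedness can be checked in finitely many rows.

**Proposition 4.6.** *Let $X\in\mathcal C(A)$ with $\operatorname{reg}X\le g<\infty$. Suppose that*
$$
\mathrm H_i(X)_{i+r}=0\qquad\text{for all } i>n\text{ and }r\le g+s+\rho .
$$
*Then $\mathrm H_i(X)=0$ for all $i>n+d+e$.*

*Proof.* The complex $X$ is pseudo-coherent, so Lemma 4.4 gives
$$
Z:=\operatorname{RHom}_{A^{op}}(X^\dagger,\Bbbk)\cong\operatorname{RHom}_{A^{op}}(X^\dagger,K^\dagger)\cong\operatorname{RHom}_A(K,X).
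$$
We bound the rows of $Z$ using the first description, and its columns using the last.

By Lemma 4.3a), $X^\dagger$ is supported in rows $\ge-g-s$. By Lemma 4.3b), $Z$ is supported in rows $\le g+s$.

Now take a column $i>n+e$ and a row $r\le g+s$. If the Betti table of $K$ is nonzero in column $i'$ and row $r'$, then
$$
i+i'>n\qquad\text{and}\qquad r+r'\le g+s+\rho.
$$
The homology of $X$ vanishes in all these positions. By Lemma 4.3a), that of $Z$ vanishes in column $i$ and row $r$. Hence $Z$ is supported in columns $\le n+e$.

Finally, apply Lemma 4.3c) to $Y=X^\dagger$ and $U=\omega$. It shows that $X\cong\operatorname{RHom}_{A^{op}}(X^\dagger,\omega)$ is supported in columns $\le n+d+e$. ∎

*Proof of Theorem B.* By symmetry we may assume that $A$ has an admissible dualising complex.

Let $X\in\mathrm D^b_{pc}(A)$. It has finite regularity by Proposition 4.5. By Lemma 2.2a), $GX$ is bounded and of finite regularity, hence pseudo-coherent.

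Conversely, let $X\in\mathcal C(A)$ with $GX\in\mathrm D^b_{pc}(E)$. By Lemma 2.2, $\operatorname{reg}X\le g$ for some integer $g$, and each row of the homology of $X$ is finite dimensional. Only finitely many of the rows $r\le g+s+\rho$ are nonzero, so Proposition 4.6 applies for some $n$. Thus $X$ is bounded. It is pseudo-coherent because its regularity is finite. ∎

### An effective bound

For an $E$-module $N$, put $t_p(N)=\sup\{j\mid\beta_{p,j}(N)\neq0\}$.

**Corollary 4.7.** *Let $A$ be a connected Noetherian Koszul algebra with a balanced dualising complex. With $\mathfrak m=A_{\ge1}$, put*
$$
d=\max\{q\mid \mathrm H^q_{\mathfrak m}(A)\ne0\},\qquad s=\max\{q+j\mid \mathrm H^q_{\mathfrak m}(A)_j\ne0\}.
$$
*Then every module $N\in\mathcal C(E)$ satisfies*
$$
\operatorname{reg}N\le d+\max_{0\le p\le s}\bigl(t_p(N)-p\bigr).
$$
*In particular, $E$-modules of type $\mathrm{FP}_s$ are of type $\mathrm{FP}_\infty$. A finitely generated $A$-module $M$ has finite linearity defect if and only if $\operatorname{Ext}^*_A(M,k)$ is of type $\mathrm{FP}_s$.*

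*Proof.* Here $\omega\cong D\,\mathrm R\Gamma_{\mathfrak m}(A)$ and $K\cong k$ [Ye, VdB]. So we may use the given $d$ and $s$, with $\rho=e=0$. The complex $X=G^{-1}N$ has regularity at most $0$, and $\dim\mathrm H_i(X)_{i+p}=\beta_{p,i+p}(N)$ by (1). Apply Proposition 4.6 and Lemma 2.2. ∎

**Example 4.8.** The range $p\le s$ cannot be shortened. We use the algebra analogue of the Stallings–Bieri examples in group theory.

Let $E=\bigotimes_{i=1}^sk\langle x_i,y_i\rangle$. Its Koszul dual $A$ is finite dimensional with top degree $s$. Let $N=k[t]$, where each $x_i$ acts by $t$ and each $y_i$ by $0$. Then $N\otimes^{\mathbb L}_Ek$ is the $s$-th tensor power, over $k[t]$, of
$$
k[t](-1)^2\xrightarrow{(t\ \ 0)}k[t].
$$
This complex is the sum of the Koszul complex on $t$ and $k[t](-1)[1]$. In its $s$-th tensor power, the only summand with infinite dimensional homology is $k[t](-s)[s]$. So $N$ is of type $\mathrm{FP}_{s-1}$ but not $\mathrm{FP}_s$.

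## 5. Coherence of the Koszul dual and Theorem C

We first record a reduction to linear presentations, taken from the proof of [Y, Theorem 4.4].

**Lemma 5.1.** *Suppose that $\ker(P_1\to P_0)$ is finitely generated for every map of finitely generated projective $E$-modules with $P_i$ generated in degree $i$. Then $E$ is coherent.*

*Proof.* We must show that every finitely presented module $N$ is of type $\mathrm{FP}_2$. Take $n\ge\max(t_0(N),t_1(N))$. The finite length module $N/N_{\ge n}$ has regularity at most $n-1$. By the long exact sequence of Tor, $N_{\ge n}$ has its generators in degree $n$ and its relations in degree $n+1$. By hypothesis $N_{\ge n}$ is of type $\mathrm{FP}_2$, and hence so is $N$. ∎

*Proof of Theorem C.* By Theorem B, an $E$-module of type $\mathrm{FP}_\infty$ has finite regularity, and the converse always holds in $\mathcal C(E)$. With Lemma 2.2c), this proves the last assertion and i) ⟹ iii).

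Assume iii), and let $C=(P_1\to P_0)$ be as in Lemma 5.1. This is a minimal complex with Betti table in row $0$. By (1), $G^{-1}C$ is a finite dimensional module $M=M_0\oplus M_1$. By (2), $\mathrm H_1(C)(1)$ is a summand of $\operatorname{Ext}^*_A(M,\Bbbk)$, so it is finitely generated. Lemma 5.1 gives ii).

Assume ii). Since $A$ and $E$ are both coherent, Theorem B reads
$$
\mathrm D^b(\operatorname{grmod}A)^{op}\cong\mathrm D^b(\operatorname{grmod}E).
$$
Theorem A gives i). ∎

For Gorenstein algebras in the generality of [G], we obtain an exact criterion.

**Corollary 5.2.** *A coherent Koszul Gorenstein algebra $A$ is absolutely Koszul if and only if $E$ is coherent and $\operatorname{RHom}_{A^{op}}(\Bbbk,A)$ has finite regularity. The second condition is automatic if $A$ is commutative, Artin–Schelter Gorenstein, or any other algebra of Example 4.2.*

*Proof.* Take $\omega=A$. The complex $K$ is bounded and is computed by a complex of finitely generated projectives, so it lies in $\mathrm D^b(\operatorname{grmod}A)$. If $A$ is absolutely Koszul, then $E$ is coherent and $\operatorname{reg}K<\infty$, by Theorem A and Lemma 2.2a). The converse is Theorem C, and the last sentence follows from Proposition 4.5. ∎

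## 6. Application: Koszul local rings

Let $(R,\mathfrak m,k)$ be a commutative Noetherian local ring with $A=\operatorname{gr}_{\mathfrak m}R$ Koszul. Let $M$ be a finitely generated $R$-module with minimal free resolution $F$. The modules $(\operatorname{gr}_{\mathfrak m}F_i)(-i)$ form a linear complex $\operatorname{lin}F$ of finitely generated free $A$-modules, and by definition
$$
\operatorname{ld}_RM=\sup\{i\mid\mathrm H_i(\operatorname{lin}F)\ne0\}.
$$
For $M=k$, the complex $\operatorname{lin}F$ is the minimal resolution of $k$ over $A$ [HI, Proposition 1.5].

Coherence of Yoneda algebras of local rings was studied by Backelin–Roos [BR], and more recently by Iyengar–Maitra–Tribone [IMT, §5]. We claim no novelty for the dévissage in the proof below. The new input is the passage from coherence to finite regularity.

*Proof of Theorem D.* Both $\operatorname{Ext}^*_R(M,k)$ and $\operatorname{Ext}^*_A(\operatorname{lin}F,k)$ have underlying space $\operatorname{Hom}_R(F,k)$. Over either ring, $\operatorname{Ext}^1(k,k)=\operatorname{Hom}_k(\mathfrak m/\mathfrak m^2,k)$. In both cases, and with the same sign convention, the Yoneda product of a class $\xi$ in this space with $\varphi:F_i\to k$ is the composite
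$$
F_{i+1}\to\mathfrak mF_i/\mathfrak m^2F_i=(\mathfrak m/\mathfrak m^2)\otimes_k F_i/\mathfrak mF_i\xrightarrow{\ \xi\otimes\varphi\ }k .
$$
Taking $M=k$ shows that $\operatorname{Ext}^*_R(k,k)$ and $\operatorname{Ext}^*_A(k,k)$ are the same quotient of the tensor algebra on $\operatorname{Ext}^1(k,k)$. Theorem C therefore gives ii) ⟺ iii).

For general $M$, the formula identifies the two Ext modules over $E$. By Lemma 2.2c),
$$
\operatorname{ld}_RM=\operatorname{reg}_E\operatorname{Ext}^*_R(M,k).\tag{3}
$$

**The implication i) ⟹ ii).** A map $E(-1)^b\to E^a$ is a matrix over $\operatorname{Ext}^1_R(k,k)$. Up to sign, it is therefore the connecting map of an extension
$$
0\to k^b\to M\to k^a\to0.
$$
Its kernel is a quotient of $\operatorname{Ext}^*_R(M,k)(-1)$, which is finitely generated by (3). Apply Lemma 5.1.

**The implication ii) ⟹ i).** We show by induction on $\dim M$ that $\operatorname{Ext}^*_R(M,k)$ is finitely presented. Since $E$ is coherent, this property is closed under extensions, so it holds for modules of finite length.

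Replacing $M$ by $M/\Gamma_{\mathfrak m}M$, we may assume that some $x\in\mathfrak m$ is $M$-regular. As $x$ acts by zero on $\operatorname{Ext}^*_R(M,k)$, there is an exact sequence
$$
0\to\operatorname{Ext}^*_R(M,k)(-1)\to\operatorname{Ext}^*_R(M/xM,k)\to\operatorname{Ext}^*_R(M,k)\to0 .
$$
The middle term is finitely presented by induction. The surjection shows that $\operatorname{Ext}^*_R(M,k)$ is finitely generated, and the injection then shows that it is finitely presented.

By coherence this module is of type $\mathrm{FP}_\infty$. Theorem B and (3) give $\operatorname{ld}_RM<\infty$. ∎

## 7. Discussion and a question

### A Koszul algebra for which Theorem B fails

Yanagawa notes in [Y, §3] that he knows no module over a Koszul algebra with finite Betti numbers and infinite regularity. The following example provides one, and shows that both directions of Theorem B need a hypothesis. It uses the nonperiodic resolutions of Schulz [S], in the spirit of Jorgensen–Şega [JS].

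**Proposition 7.1.** *Let $q\in k^\times$ have infinite order, and let*
$$
A=k\langle x,y,t,u\rangle/(x^2,\ y^2,\ xy+qyx,\ xt-tx,\ yt-qty,\ xu+yu).
$$
*Then $A$ is Koszul, and both $A$ and $E$ have modules of type $\mathrm{FP}_\infty$ and infinite regularity.*

*Proof.* Order words by degree and then lexicographically, with $x>y>t>u$. The leading words of the relations are $x^2,y^2,xy,xt,yt,xu$. The overlaps not involving $u$ resolve by skew commutation. The only other overlap is $x^2u$, and
$$
x(xu)\to-xyu\to qyxu\to-qy^2u\to0 .
$$
So the relations form a quadratic Gröbner basis, and $A$ is Koszul [P].

Let $\Lambda$ be the subalgebra with basis $1,x,y,yx$. The normal words give a decomposition of left $\Lambda$-modules
$$
A=\bigoplus_{n\ge0}\Lambda t^n\ \oplus\ \bigoplus_{n\ge0}\bigl(t^nuA\oplus yt^nuA\bigr).
$$
Each $\Lambda t^n$ is free over $\Lambda$, while $t^nuA$ and $yt^nuA$ are free right $A$-modules of rank one.

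Put $z_m=x+q^{-m}y$. The right annihilator of $z_m$ in $\Lambda$ is $z_{m+1}\Lambda$. Left multiplication therefore defines a linear complex
$$
L:\quad\cdots\to A(-2)\xrightarrow{z_1}A(-1)\xrightarrow{z_0}A,
$$
and the summands $\Lambda t^n$ contribute no homology in positive degrees. On the other summands,
$$
z_m\,t^nu=(q^{-m}-q^{-n})\,yt^nu,\qquad z_m\,yt^nu=0 .
$$
For $m\ge1$, the module $\mathrm H_m(L)$ is thus free on the classes of $t^{m-1}u$ and $yt^mu$:
$$
\mathrm H_m(L)\cong A(-2m)\oplus A(-2m-2).
$$
So the homology of $L$ is unbounded, but each of its rows is finite dimensional. By (1) and Lemma 2.2, $GL$ is an $E$-module of type $\mathrm{FP}_\infty$ and infinite regularity.

Now let $M=\mathrm H_0(L)=A/(x+y)A$. Since the higher homology of $L$ is projective, there is a triangle
$$
\bigoplus_{m\ge1}\mathrm H_m(L)[m]\to L\to M .
$$
Tensoring with $k$ shows that every $\operatorname{Tor}^A_i(M,k)$ is finite dimensional, and that $\beta_{m+1,2m+2}(M)\ne0$ for all $m\ge1$. Hence $M$ is of type $\mathrm{FP}_\infty$ and $\operatorname{reg}M=\infty$. ∎

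### What remains open

This algebra is not coherent, because the relations $x\cdot t^nu+y\cdot q^{-n}t^nu=0$ are all minimal syzygies of $(x,y)$. It therefore leaves the following question open.

**Question 7.2.** If a Koszul algebra $A$ and its dual $E$ are both coherent, must $A$ be absolutely Koszul?

By Theorem C, neither algebra in a counterexample can have an admissible dualising complex. By Corollary 5.2, the Gorenstein case of the question depends only on the regularity of the single complex $\operatorname{RHom}_{A^{op}}(\Bbbk,A)$.
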